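\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

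\begin{document}

\title[Self-interacting Fermi reservoirs]{Convergence to a Landauer--B\"uttiker state\\ for self-interacting Fermi reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely many Fermi gases in $\R^3$, at different temperatures and chemical potentials, each with a Hartree interaction in the whole space. They are joined at time zero by a weak tunnelling junction. We prove that the solution converges to a self-consistent non-equilibrium steady state, and that the currents converge to their Landauer--B\"uttiker values. Neither the repulsion nor the bias has to be small. Earlier convergence results, such as that of Cornean and Marcelli \cite{CM}, confine the interaction to a sample. The proof combines the linear response of the reservoirs with endpoint dispersive estimates in scale-critical spaces.
\end{abstract}

\maketitle

\section{Introduction}

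\subsection{Transport between interacting reservoirs}

This paper is about the Hartree equation
\begin{equation}\label{eq}
i\partial_t\gamma=[h+\cJ+V,\gamma],\qquad V_j=w_j*(\rho_{\gamma,j}-\rho^0_j),\quad 1\le j\le m,
\end{equation}
which models $m$ infinite Fermi gases exchanging particles. The unknown $\gamma(t)$ is a bounded non-negative operator on $\cH=\bigoplus_{j=1}^mL^2(\R^3)$. Its density in reservoir $j$ is $\rho_{\gamma,j}$, and the potential $V$ acts diagonally. The kinetic energy and the junction are
$$
h=\bigoplus_j(-\Delta+a_j),\qquad \cJ=\sum_{j,k}J_{jk}|\chi_j\rangle\langle\chi_k|,
$$
where $a_j\in\R$, $J$ is a Hermitian matrix, and $\chi_j\in C_c^\infty(\R^3)$ is a non-zero vector of the $j$-th summand. Before the junction is opened, the reservoirs are in the Fermi--Dirac states
$$
g=\bigoplus_jg_j(-\Delta+a_j),\qquad g_j(E)=\frac1{1+e^{\beta_j(E-\mu_j)}},\quad 0<\beta_j<\infty,\ \mu_j\in\R .
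$$
Their constant densities are the $\rho_j^0$, and the constant Hartree potentials that they create are included in the $a_j$.

The Landauer--B\"uttiker formalism predicts that such a system reaches a steady state, with currents given by scattering theory. For independent particles this is a theorem of Aschbacher, Jak\v si\'c, Pautrat and Pillet \cite{AJPP} and of Nenciu \cite{Ne}. Steady states of the many-body dynamics were constructed for weak, spatially localised interactions in \cite{FMU,JOP,CMP}. For Hartree dynamics, Nier \cite{Ni} proved that self-consistent steady states exist when the nonlinearity is short-range, without studying convergence to them. Cornean and Marcelli \cite{CM} then obtained convergence for a weak nonlinearity acting in a finite sample between free leads.

These results rest on the fact that a particle stops interacting when it leaves the junction. In a conductor it does not, and the reservoirs respond to the charge that they receive \cite{MBG}. Time-dependent density functional theory includes this response. It yields a steady current \emph{provided} that the self-consistent potential converges as $t\to\infty$, see Stefanucci and Almbladh \cite{SA}. To our knowledge, this convergence has not been proved for reservoirs that interact everywhere, even in the Hartree approximation.

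For one reservoir and no junction, much is known. Lewin and Sabin \cite{LS} proved the asymptotic stability of homogeneous states in dimension two. Other dimensions, rougher states and interactions, and exchange terms were treated in \cite{CHP,CdS,CdS2,Ha,BHS,NY}. In those works the perturbation disperses and the gas returns to the homogeneous state. A junction is a permanent source of particles, and the limit is a new, inhomogeneous state that has to be found.

\subsection{Statement of the result}

Put $f_j=\sqrt{g_j}$ and $f=\sqrt g$. For a family of functions $\varphi=(\varphi_j)$ and a block-diagonal operator $H_0=\bigoplus H_{0,j}$, we write $\varphi(H_0)=\bigoplus\varphi_j(H_{0,j})$. The current leaving reservoir $j$ is $I_j(t)=i\Tr([\Pi_j,\cJ]\gamma(t))$, where $\Pi_j$ projects on that reservoir. Norms of operators are explained in the notations below, and solutions are defined in Section \ref{sec:principle}.

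\begin{theorem}[Convergence to a steady state]\label{main}
Let the $w_j$ be real Schwartz functions with $\hat w_j\ge0$. There are $\e_0,C>0$, depending only on $(a_j,\beta_j,\mu_j,w_j,\chi_j)_{1\le j\le m}$, such that the following holds when $|J|\le\e\le\e_0$.
\begin{enumerate}
\item There is $n\in L^{3/2,\infty}(\R^3;\R^m)$, of norm at most $C\e$, with the following property. Set $V_\infty=w*n$, $H_0=h+V_\infty$ and $H=H_0+\cJ$. Then the strong limit $\Omega=\lim_{t\to\infty}e^{-itH}e^{itH_0}$ is unitary, and
$$\gamma_\infty=\Omega\, g(H_0)\,\Omega^*$$
has density $\rho^0+n$. Thus $\gamma_\infty$ is a stationary solution of \eqref{eq}.
\item Let $\gamma(0)=(f+A)(f+A)^*$ with $\|A\|_{L^1}+\|A\|_{H^2}\le\e$, for instance $\gamma(0)=g$. The solution of \eqref{eq} exists for all $t\ge0$, and
\begin{equation}\label{rate}
\int_t^{t+\ell}\|V(s)-V_\infty\|_{H^6}^2\,ds\le C\e^2\Big(\frac\ell{1+t}\Big)^{2/5},\qquad 1\le\ell\le1+t .
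\end{equation}
Moreover $\gamma(t)\to\gamma_\infty$ in the weak operator topology, and $\an{\psi,(\gamma(t)-\gamma_\infty)\psi'}=O(t^{-1/10})$ for $\psi,\psi'\in C_c^\infty$.
\item The currents satisfy
\begin{equation}\label{LB}
I_j(t)=\frac1{2\pi}\sum_k\int_\R\mathcal T_{jk}(E)\big(g_j(E)-g_k(E)\big)\,dE+O(t^{-1/10}),
\end{equation}
where the $\mathcal T_{jk}$ are the transmission probabilities of the pair $(H,H_0)$, given by \eqref{trans}.
\end{enumerate}
\end{theorem}

\begin{remark}
The interactions and the differences between the $\beta_j$, $\mu_j$, $a_j$ can be arbitrarily large. The limit does not depend on $A$. It is in general out of equilibrium: Section \ref{sec:current} shows that it carries a non-zero current for two biased reservoirs.
\end{remark}

\begin{remark}
The theorem concerns the Hartree dynamics with weak tunnelling, smooth short-range interactions and positive temperatures. It says nothing about Coulomb forces, exchange terms or the many-body problem. We have not optimised the exponents.
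\end{remark}

The difficulty can be seen heuristically. A steady flux leaving a bounded region has density of order $|x|^{-2}$. Hence $V_\infty$ should decay like $|x|^{-2}$, which is critical for the Schr\"odinger flow. At time $t$ this tail has only been built in the region $|x|\lesssim t$. So $V(t)-V_\infty$ should have size $(t+|x|)^{-2}$, and just fail to be square integrable in space-time. There is thus no room for logarithmic losses.

Our strategy is as follows. We construct $\gamma_\infty$ by a fixed point in $L^{3/2,\infty}$. The key is a sharp bound on the waves emitted by the junction, obtained by integrating in energy. We then write $\gamma=XX^*$. As in Collot and de Suzzoni \cite{CdS}, we treat the perturbations of $X$ and of the potential as two separate unknowns, and we use the half derivative gained by averaging over the velocities of the gas. Two more ingredients are needed. First, we let the background evolve with $H$ in the \emph{second} variable of its kernel, which absorbs the phase shifts caused by the tail. Second, we prove an endpoint estimate for the field generated by a potential, and we use it in Morrey spaces in time, which contain the critical decay.

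Section \ref{sec:tool} collects the tools and Section \ref{sec:principle} reduces the dynamics to four estimates. The steady state is built in Section \ref{sec:steady}. Linear terms are treated in Section \ref{sec:lin}, quadratic terms and initial data in Section \ref{sec:quad}. Convergence is proved in Section \ref{sec:proof}, and the current is computed in Section \ref{sec:current}.

\subsection*{Notations}
We identify an operator $X$ with values in $\cH$ with the Hilbert-space valued function $x\mapsto X(x,\cdot)$, when its kernel is square integrable in the second variable. We write $|X|(x)=\|X(x,\cdot)\|_{L^2}$. Lebesgue, Lorentz and Sobolev norms of $X$ are those of this function. In particular $\|X\|_{L^2}$ is the Hilbert--Schmidt norm. Left multiplication acts on $x$, while
$$|XK|(x)\le\|K\|_{\rm op}\,|X|(x)\quad\text{for every bounded operator }K.$$
We write $\diag K=(K_{jj}(x,x))_j$ and $\an{X,X'}=\diag(X'X^*)$, so that $|\an{X,X'}|\le|X||X'|$ and $\rho_{XX^*}=\an{X,X}$. The space $L^pE$ is $L^p(\R_+;E)$. Finally,
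$$S(t)=e^{-ith},\qquad \cR F(t)=-i\int_0^tS(t-s)F(s)\,ds .$$

\section{Toolbox}\label{sec:tool}

We use freely the H\"older and Young inequalities in Lorentz spaces \cite{O}. The kernel of $S(t)$ has modulus $(4\pi|t|)^{-3/2}$ in each reservoir, so
\begin{equation}\label{disp}
\|S(t)\|_{L^{r',q}\to L^{r,q}}\lesssim|t|^{-3(\frac12-\frac1r)},\qquad 2<r<\infty,\ 1\le q\le\infty .
\end{equation}

\begin{proposition}[{\cite[Theorem 10.1]{KT}}]\label{stri}
For scalar or Hilbert-space valued functions,
$$\|S(t)\psi+\cR F\|_{L^\infty L^2\cap L^2L^{6,2}\cap L^4L^3}\lesssim\|\psi\|_{L^2}+\|F\|_{L^2L^{6/5,2}+L^{4/3}L^{3/2}} .$$
\end{proposition}

\begin{lemma}\label{striH}
Let $\|n\|_{L^{3/2,\infty}}+|J|\le\e$ be small. Put $\cV=w*n+\cJ$, $H=h+\cV$ and $\Lambda(t)=e^{-itH}$. Then
\begin{equation}\label{Vmap}
\|\cV u\|_{L^{6/5,2}\cap L^{4/3}}\lesssim\e\|u\|_{L^{6,2}+L^4},
\end{equation}
\begin{equation}\label{dualH}
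\|\Lambda(t)\psi\|_{L^2L^{6,2}}\lesssim\|\psi\|_{L^2},\qquad \Big\|\int\Lambda(\pm s)F(s)\,ds\Big\|_{L^2}\lesssim\|F\|_{L^2L^{6/5,2}},
\end{equation}
and $H$ is purely absolutely continuous.
\end{lemma}

\begin{proof}
The function $w*n$ is $O(\e)$ in $L^{3/2,\infty}\cap L^\infty$, hence in $L^q$ for all $q>3/2$. This gives \eqref{Vmap}. For $\psi\in H^2$, apply Proposition \ref{stri} to $\Lambda\psi=S\psi+\cR\cV\Lambda\psi$ on bounded intervals and absorb the last term. Negative times are identical, and \eqref{dualH} follows by density and duality. For $\psi\in C_c^\infty$ we get $\an{\psi,\Lambda(t)\psi}\in L^2(\R)$, so the spectral measure of $\psi$ is absolutely continuous.
\end{proof}

\begin{definition}
An interval $[c,c+\ell]$ is \emph{admissible} if $c\ge0$ and $1\le\ell\le1+c$. For a Banach space $E$ we set
$$\|u\|_{M^pE}=\sup_{[c,c+\ell]\ \rm admissible}\Big(\frac{1+c}\ell\Big)^{1/5}\|u\|_{L^p(c,c+\ell;E)} .$$
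The spaces for potentials, fields and forcing terms are $\cP=M^2H^6$,
\begin{align*}
\cZ&=M^2(L^{6,2}+L^4)\cap M^4(L^3+L^4),\\
\cN&=M^2(L^{6/5,2}\cap L^{4/3})+M^{4/3}(L^{4/3}\cap L^{3/2}).
\end{align*}
\end{definition}

Note that $\an t^{-1/p}\in M^p$ for $p\le4$.

\begin{lemma}\label{transfer}
Let $p\in\{4/3,2\}$ and $q\in\{2,4\}$. Suppose that $u\mapsto\int_0^tK(t,s)u(s)\,ds$ is bounded from $L^pE$ to $L^qE'$, and that
$$\|K(t,s)\|_{E\to E'}\lesssim(t-s)^{-1/p'-1/q}\quad\text{for }t-s\ge1/4 .$$
Then it is bounded from $M^pE$ to $M^qE'$.
\end{lemma}

\begin{proof}
Let $\|u\|_{M^pE}=1$, let $I=[c,c+\ell]$ be admissible, and put $\theta=\ell/(1+c)$. We bound the norm of the output in $L^q(I;E')$. The part of $u$ on $[c-\ell/4,c+\ell]$ has $L^p$ norm $O(\theta^{1/5})$, and we use boundedness for it. For the earlier times we use the kernel bound and H\"older's inequality.

Split the times with $1+s\ge(1+c)/2$ according to their distance $d\sim2^k\ell$ to $I$. Each piece contributes $O\big((\ell/d)^{1/q}(d/(1+c))^{1/5}\big)$. Split the remaining times into dyadic pieces $1+s\sim d\le(1+c)/2$. Each contributes $O\big(\theta^{1/q}(d/(1+c))^{1/p'}\big)$. As $1/q$ and $1/p'$ are at least $1/4$, both sums are $O(\theta^{1/5})$.
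\end{proof}

\begin{corollary}\label{RNZ}
The operator $\cR$ is bounded from $\cN$ to $\cZ$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{stri} and Lemma \ref{transfer}. For the kernel, use \eqref{disp} with $r=6$ when $p=q=2$, and with $r=4$ in the three other cases.
\end{proof}

\section{Principle}\label{sec:principle}

By a solution of \eqref{eq} we mean $\gamma=XX^*$, where $X-fS(t)$ is continuous in $H^2$ and
$$i\partial_tX=(h+\cJ+V)X,\qquad V=w*(\an{X,X}-\rho^0),\qquad X(0)=f+A .$$
The space $H^2$ is an algebra, and all derivatives of $x\mapsto f(x,\cdot)$ are bounded. So the equation for $X-fS(t)$ has a locally Lipschitz nonlinearity in $H^2$, and there is a unique maximal solution on some $[0,T^*)$. By Gronwall's lemma, $T^*=\infty$ unless $\int_0^{T^*}\|V\|_{H^2}dt=\infty$. Also $\|X(t)\|_{\rm op}$ is constant.

The following is proved in Section \ref{sec:steady}.

\begin{proposition}\label{steady}
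Part (1) of Theorem \ref{main} holds. Moreover $\sqrt{\gamma_\infty}=f+B$ with $\|B\|_{L^{3,\infty}\cap L^\infty}\lesssim\e$.
\end{proposition}

Let $\cV=V_\infty+\cJ$ and $\Lambda(t)=e^{-itH}$. Since $\gamma_\infty$ commutes with $H$, the steady state is represented by the field
$$X_\infty(t)=\Lambda(t)\sqrt{\gamma_\infty}=Y(t)+B\Lambda(t),\qquad Y(t):=f\Lambda(t).$$
Thanks to the factor $\Lambda(t)$ on the right, the difference $X_\infty-Y$ stays in $L^{3,\infty}$ uniformly in time. Put $Z=X-X_\infty$, $v=V-V_\infty$ and $Z_0=A-B$. Then
\begin{align}
Z&=S(t)Z_0+\cR(vY)+\cR F,& F&=\cV Z+vB\Lambda+vZ,\label{Zeq}\\
v&=w*\big(2\re\an{Y,Z}+Q\big),& Q&=2\re\an{B\Lambda,Z}+\an{Z,Z}.\label{veq}
\end{align}
The linear response of the decoupled reservoirs is the operator
$$Lv=2\re\an{fS,\cR(vfS)}=\diag\Big(-i\int_0^tS(t-s)[v(s),g]S(s-t)\,ds\Big).$$

\begin{proposition}\label{list}
For real $v$ and small $\e$, the following estimates hold.
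\begin{enumerate}
\item $\|\cR(vY)\|_\cZ\lesssim\|v\|_\cP$, and $\|w*\an{Y,\cR F}\|_\cP\lesssim\|F\|_\cN$ for any $F$.
\item $\|w*(2\re\an{Y,\cR(vY)}-Lv)\|_\cP\lesssim\e\|v\|_\cP$, and $1-w*L$ has a causal inverse which is bounded on $\cP$.
\item With $N=\|Z\|_\cZ+\|v\|_\cP$, the terms $F,Q$ of \eqref{Zeq}--\eqref{veq} satisfy $\|F\|_\cN+\|w*Q\|_\cP\lesssim\e N+N^2$.
\item $\|S(t)Z_0\|_\cZ+\|w*\an{Y,S(t)Z_0}\|_\cP\lesssim\e$.
\end{enumerate}
\end{proposition}

We prove (1) and (2) in Section \ref{sec:lin}, and (3) and (4) in Section \ref{sec:quad}.

\section{The steady state}\label{sec:steady}

In this section $n$ is any element of a small ball of $L^{3/2,\infty}$, and we set $V=w*n$, $H_0=h+V$, $H=H_0+\cJ$. The symbol $\|n\|$ is the norm in $L^{3/2,\infty}$, and $\varphi$ is either $(f_j)$ or $(g_j)$. We first study functions of $H_0$.

\begin{lemma}\label{local}
\begin{enumerate}
\item The vectors $\varphi(H_0)\chi_j$ are bounded in $L^1\cap H^2$, and Lipschitz in $n$.
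\item $B_1=f(H_0)-f$ satisfies $\|B_1\|_{L^{3/2,\infty}\cap L^\infty}\lesssim\|n\|$, and
$$\|S(t)B_1\|_{L^4\cap L^7}\lesssim\an t^{-1/2}\|n\| .$$
\item $\rho_{g(H_0)}=\rho^0+L_0V+N_2(n)$, where $N_2(0)=0$ and
$$\|N_2(n)-N_2(n')\|\lesssim(\|n\|+\|n'\|)\|n-n'\| .$$
The operator $L_0$ is linear, and $n\mapsto n-L_0(w*n)$ is invertible on $L^{3/2,\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the boundary of a thin half-strip around $[\min a_j-2,\infty)$. The $\varphi_j$ are analytic in this half-strip and decay exponentially. For $z\in\mathcal C$ put $r_z=(z-h)^{-1}$ and $R_z=(z-H_0)^{-1}$. The convolution kernel of $r_z$ is bounded by $|x|^{-1}\exp(-c\an z^{-1/2}|x|)$. Also $\|R_z\|_{L^2\to H^2}\lesssim\an z$, whence $|R_z|(x)\lesssim\an z$. In each reservoir,
$$\varphi(H_0)-\varphi(h)=\frac1{2\pi i}\int_{\mathcal C}\varphi(z)\,r_zVR_z\,dz .$$
Powers of $\an z$ are harmless in this integral, and we omit them.

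Since $V\in L^2\cap L^\infty$, we have $VR_z\chi_j\in L^1\cap L^2$. This gives (1), the Lipschitz bound coming from the resolvent identity.

Next, $|VR_z|\lesssim|V|$. Thus $S(t)VR_z$ has norm $O(\|n\|)$ in $L^2$, and $O(t^{-1/2}\|n\|)$ in $L^{3,\infty}$ by \eqref{disp}. The kernel of $r_z$ is in $L^1\cap L^2$, so (2) follows from Young's inequality.

For (3), write $r_zVR_z=r_zVr_z+r_zVr_zVR_z$. Peetre's inequality gives $|V(y)|\lesssim\an{x-y}^4(\an\cdot^{-4}*|n|)(x)$, so that $|r_zV|\lesssim\an\cdot^{-4}*|n|$. Therefore
$$|\diag(r_zVr_zVR_z)|\le|r_zV|\,\|r_zV\|_{\rm op}\,|R_{\bar z}|\lesssim\|n\|\,\an\cdot^{-4}*|n| ,$$
and differences are bounded in the same way. The first order term is the Fourier multiplier $L_0$ whose symbol in reservoir $j$ is
$$(2\pi)^{-3}\int_{\R^3}\int_0^1g_j'\big(a_j+\theta|\eta|^2+(1-\theta)|\eta+\xi|^2\big)\,d\theta\,d\eta\le0 .$$
It is smooth, with polynomially bounded derivatives. As $\hat w\ge0$, the inverse of $1-L_0(w*\cdot)$ is the identity plus convolution with a Schwartz function.
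\end{proof}

The next lemma gives the exact decay of the waves emitted by the junction.

\begin{lemma}\label{waves}
Let $\|\psi\|_{L^1\cap H^2}\le1$. Regard $u(s,x)=1_{s>0}\,\Lambda(s)\psi(x)$ as a function of $x$ with values in $L^2_s$. Then $\|u\|_{L^{3,\infty}\cap L^\infty}\lesssim1$, and $u$ is a Lipschitz function of $n$ in $L^{3,\infty}$. Moreover $t\mapsto S(t)u$ is bounded in $M^2L^{6,2}\cap M^4(L^3+L^4)$.
\end{lemma}

\begin{proof}
Let $u^0=1_{s>0}S(s)\psi$ and $G=\cV u$. Duhamel's formula reads
$$u=u^0-iP_{(0,\infty)}G,\qquad P_IG(s):=\int_IS(\sigma)G(s-\sigma)\,d\sigma .$$
Below, $I$ is an interval contained in $[T,2T]$, with $T>0$. Dispersion and Sobolev embedding give
\begin{equation}\label{free}
\|1_Iu^0\|_{L^p_xL^2_s}\lesssim T^{1/2}\an T^{-3(\frac12-\frac1p)}\lesssim T^{-1+3/p},\qquad2\le p\le\infty .
\end{equation}

\emph{Step 1: a bound on $G$.} Take the Fourier transform in $s$, with dual variable $E$, and let $\cE=L^2_E\cap L^\infty_E$. The operator $P_{(0,\infty)}$ becomes the free resolvent, whose kernel is bounded by $(4\pi|x-y|)^{-1}$ for every $E$. By this and \eqref{free}, $\hat u^0$ is bounded in $L^{10/3}_x(\cE)\cap L^\infty_x(\cE)$.

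The map $k\mapsto|x|^{-1}*(|V|k)$ has norm $O(\|n\|)$ on $L^{10/3}$, and the finite rank term $\cJ$ similarly gives $O(|J|)$. So the Born series for $\hat u$ converges in $L^{10/3}_x(\cE)$, and its sum is Lipschitz in $n$. To identify the sum with $\hat u$, multiply by $e^{-\delta s}$, which replaces $E$ by $E+i\delta$, and let $\delta\to0$. Since $V\in L^q$ for all $q>3/2$, and $\frac23+\frac3{10}>\frac{20}{21}$, we obtain
\begin{equation}\label{Gbound}
\|\hat G\|_{L^q_x(\cE)}\lesssim1,\qquad 21/20\le q\le10/3,
\end{equation}
with Lipschitz dependence on $n$. One more convolution with $|x|^{-1}$ gives $u\in L^\infty_xL^2_s$.

\emph{Step 2: dyadic pieces.} For fixed $x,y$, the kernel $1_I(\sigma)S(\sigma)(x,y)$ has norm $O(T^{-1})$ in $L^2_\sigma$. Plancherel's theorem yields
$$\|P_IG\|_{L^\infty_xL^2_s}\lesssim T^{-1}\|\hat G\|_{L^1_xL^\infty_E}.$$
Proposition \ref{stri} gives $\|P_IG(s)\|_{L^2_x}\lesssim\|G\|_{L^2(s-I;L^{6/5})}$. Integrating in $s$ and using Minkowski's inequality,
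$$\|P_IG\|_{L^2_xL^2_s}\lesssim T^{1/2}\|\hat G\|_{L^{6/5}_xL^2_E}.$$
Write $\hat G(E,x)=k(x)b(E,x)$ with $\|b(\cdot,x)\|_\cE\le1$, and apply the Riesz--Thorin theorem in $k$. With $\frac1q=1-\frac1{3p}$ and \eqref{Gbound}, we get
\begin{equation}\label{piece}
\|P_IG\|_{L^p_xL^2_s}\lesssim T^{-1+3/p}\|\hat G\|_{L^q_x(\cE)}\lesssim T^{-1+3/p},\qquad2\le p\le7 .
\end{equation}

\emph{Step 3: summation.} By \eqref{free} and \eqref{piece}, $u=\sum_{T\in2^{\mathbb Z}}u_T$ with $\|u_T\|_{L^p}\lesssim T^{-1+3/p}$. Use $p=2$ for $T<1/\alpha$ and $p=4$ for $T\ge1/\alpha$. This shows that $\{|u|>\alpha\}$ has measure $O(\alpha^{-3})$. The same argument applies to differences, since \eqref{piece} is linear in $G$.

Finally,
$$S(t)u(s)=1_{s>0}\,u^0(s+t)-iP_{(t,\infty)}G(s+t).$$
For $t\ge1$ and $4\le p\le7$, summing over $T\ge t$ gives $\|S(t)u\|_{L^p}\lesssim t^{-1+3/p}$. In particular the $L^4$ norm is $O(t^{-1/4})$ and, by interpolation, the $L^{6,2}$ norm is $O(t^{-1/2})$. For $t\le1$, the same computation bounds $S(t)\sum_{T\ge1}u_T$ in $L^4\cap L^7$. The rest $\sum_{T<1}u_T$ is in $L^2$, and Proposition \ref{stri} applies to it.
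\end{proof}

\begin{proof}[Proof of Proposition \ref{steady}]
By Lemma \ref{striH}, both $H$ and $H_0$ are purely absolutely continuous. They differ by a finite rank operator, so $\Omega$ exists and is unitary by the Kato--Rosenblum theorem. We have
$$\Omega\varphi(H_0)\Omega^*=\lim_{t\to\infty}\Lambda(t)\varphi(H_0)\Lambda(-t)=\varphi(H_0)-i\int_0^\infty\Lambda(s)[\cJ,\varphi(H_0)]\Lambda(-s)\,ds .$$
The commutator is a finite sum of terms $c|\psi\rangle\langle\psi'|$, with $|c|\le\e$ and with $\psi,\psi'$ among the $\chi_j$ and $\varphi(H_0)\chi_j$. Let $u,u'$ be the corresponding waves of Lemma \ref{waves}. They are kernels of operators from $L^2(\R_+)$ to $\cH$, which are bounded by \eqref{dualH}. Hence
\begin{equation}\label{uu}
\Omega\varphi(H_0)\Omega^*-\varphi(H_0)=\sum c\,u\,u'^*,\qquad|c|\le\e,
\end{equation}
the sum being finite.

Take $\varphi=g$. By Lemmas \ref{local} and \ref{waves}, the density $N_1(n)=\sum c\an{u',u}$ of \eqref{uu} is $O(\e)$ in $L^{3/2,\infty}$, with Lipschitz constant $O(\e)$. The self-consistency equation is
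$$n-L_0(w*n)=N_1(n)+N_2(n).$$
By the contraction principle it has a unique solution in a small ball, and $\|n\|\lesssim\e$. The operator $\gamma_\infty$ commutes with $H$ by the intertwining property, so it is stationary.

Now take $\varphi=f$. Then $B=B_1+B_2$, where $B_2$ is the operator \eqref{uu}. Since $|uu'^*|\le\|u'\|_{\rm op}|u|$, the bound on $B$ follows from the same two lemmas.
\end{proof}

\section{Linear terms}\label{sec:lin}

We begin with the field generated by a potential. Here $v$ may be complex.

\begin{proposition}\label{kin}
Let $\Phi_v(t)$ be either $v(t)f\Lambda(t)$ or $fv(t)S(t)$. Then
\begin{gather}
\|S(\tau)\Phi_v(t)\|_{L^{r,1}}\lesssim|\tau|^{-3(\frac12-\frac1r)}\|v(t)\|_{H^6},\qquad2<r<\infty,\label{kin1}\\
\|\cR\Phi_v\|_{L^4L^4\cap L^2L^{6,2}}\lesssim\|v\|_{L^2H^6}.\label{kin2}
\end{gather}
The bound \eqref{kin2} also holds when $\int_0^t$ is replaced by $\int_t^\infty$ in the definition of $\cR$.
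\end{proposition}

\begin{proof}
We first consider $\Phi_v=v\,p\,U(t)$, where $U(t)$ is any family of unitary operators and $p$ is a diagonal Fourier multiplier with $|p(\eta)|\lesssim\an\eta^{-4}$. Steps 1 and 2 do not depend on the direction of time.

\emph{Step 1: bounds that ignore $U$.} The modulus of the kernel of $S(\tau)$ gives
\begin{equation}\label{ptw}
|S(\tau)vp|(x)\le\|p\|_{\rm op}|S(\tau)v|(x)\lesssim|\tau|^{-3/2}\|v\|_{L^2}.
\end{equation}
By Galilean invariance, in each reservoir,
$$|S(\tau)vp|^2(x)=(2\pi)^{-3}\int|p(\eta)|^2\,|e^{i\tau\Delta}v(x-2\tau\eta)|^2\,d\eta,$$
and therefore
\begin{equation}\label{bern}
\|S(\tau)vp\|_{L^r}\lesssim\|e^{i\tau\Delta}v\|_{L^r},\qquad r\ge2 .
\end{equation}
Interpolating \eqref{ptw} with the case $r=2$ of \eqref{bern} gives \eqref{kin1}, with $\|v\|_{L^2}$ on the right. The $L^4L^4$ bound in \eqref{kin2} follows from the Hardy--Littlewood--Sobolev inequality in time.

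\emph{Step 2: the endpoint, assuming orthogonality in time.} Write $v=\sum_{k\le1}v_k$ with $k$ dyadic, where $v_k$ has frequencies $\sim k$ for $k<1$ and $v_1$ has frequencies $\gtrsim1$. Suppose that, for some $\sigma\ge2$, all bounded intervals $I$ and all such $v_k$,
\begin{equation}\label{mass}
\Big\|\int_IS(-s)v_k(s)\,p\,U(s)\,ds\Big\|_{L^2}\lesssim k^{-1/2}\|v_k\|_{L^2(I;H^\sigma)}.
\end{equation}
Let $Z_{k,T}$ be the part of $\cR\Phi_{v_k}$ coming from $t-s\in[T,2T]$. By \eqref{mass} and \eqref{ptw},
$$\|Z_{k,T}\|_{L^2L^2}\lesssim T^{1/2}k^{-1/2}\|v_k\|_{L^2H^\sigma},\qquad\|Z_{k,T}\|_{L^2L^\infty}\lesssim T^{-1/2}\|v_k\|_{L^2H^\sigma}.$$
So the $L^2L^r$ norm has the constant $T^{2/r-1/2}k^{-1/r}$, which is summable over $T\ge1/k$ when $r>4$. For $t-s\le1/k$ we use \eqref{bern} and Bernstein's inequality instead, or Sobolev's when $k=1$. Altogether,
$$\|\cR\Phi_{v_k}\|_{L^2L^r}\lesssim k^{1/2-3/r}\|v_k\|_{L^2H^\sigma},\qquad r=5,7 .$$
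We now sum by real interpolation, in the manner of \cite{KT}. The map $(v_k)\mapsto\sum_k\cR\Phi_{v_k}$ is bounded from $\ell^1$ with weight $k^{1/2-3/r}$ to $L^2L^r$. Choose $\theta$ with $\frac16=\frac{1-\theta}5+\frac\theta7$. The functor $(\cdot,\cdot)_{\theta,2}$ turns these two pairs of spaces into unweighted $\ell^2$ and $L^2L^{6,2}$, see \cite[Chapter 5]{BL}. Hence $\|\cR\Phi_v\|_{L^2L^{6,2}}\lesssim\|v\|_{L^2H^\sigma}$.

\emph{Step 3: the free evolution.} For $U=S$, the bound \eqref{mass} with $\sigma=2$ follows from the averaging estimate of \cite[Section 5]{CdS}, whose proof we recall in this setting. Let $\tilde v$ be the space-time Fourier transform of $1_Iv_k$. The square of the left side of \eqref{mass} is a constant times
$$\iint|p(\eta)|^2\,\big|\tilde v(|\eta+\xi|^2-|\eta|^2,\xi)\big|^2d\eta\,d\xi\lesssim\iint\frac{|\tilde v(\omega,\xi)|^2}{|\xi|}\,d\omega\,d\xi,$$
because the integrals of $|p|^2$ over planes are bounded. Next, Leibniz's rule gives
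$$fv=\sum_{|\alpha|+|\alpha'|\le4}c_{\alpha\alpha'}\,(f\partial^{\alpha'})\,(\partial^\alpha v)\,(1-\Delta)^{-2}.$$
Each $f\partial^{\alpha'}$ is convolution with a Schwartz function and commutes with $S$. Taking $p=(1-\Delta)^{-2}$ proves the proposition for $\Phi_v=fvS$.

\emph{Step 4: the perturbed evolution.} It remains to check \eqref{mass} for $p=f$, $U=\Lambda$ and $\sigma=6$. Let $b$ be the right endpoint of $I$, and insert
$$\Lambda(s)=S(s-b)\Lambda(b)+i\int_s^bS(s-s')\cV\Lambda(s')\,ds' .$$
The first term gives the free integral of Step 3 times a unitary operator. The adjoint of the contribution of the second term is
$$\int_I\Lambda(-s')\,\cV\,\cR(1_If\bar v_kS)(s')\,ds' .$$
By \eqref{dualH}, \eqref{Vmap} and Step 3, its Hilbert--Schmidt norm is at most $C\e\|v_k\|_{L^2(I;H^6)}$. As $k\le1$, this proves \eqref{mass}.
\end{proof}

\begin{corollary}\label{kinM}
The two maps $v\mapsto\cR\Phi_v$ are bounded from $\cP$ to $\cZ$. The two maps
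$$F\mapsto\an{Y,\cR F},\qquad F\mapsto\diag\big(f(\cR F)S(-t)\big)$$
are bounded from $\cN$ to $M^2H^{-6}$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{transfer}, with \eqref{kin2} and the cases $r=4,6$ of \eqref{kin1}. For the second, test against a potential $v$. This gives the Hilbert--Schmidt product of $\cR F$ with $\Phi_v$, for the two choices of $\Phi_v$. By duality, the advanced form of \eqref{kin2} shows that both maps are bounded from $L^2L^{6/5,2}+L^{4/3}L^{4/3}$ to $L^2H^{-6}$. The kernel bounds of Lemma \ref{transfer} are dual to \eqref{kin1}.
\end{proof}

Convolution with $w$ maps $H^{-6}$ to $H^6$, so part (1) of Proposition \ref{list} is proved. We turn to part (2).

\begin{lemma}
For real $v$, $\|2\re\an{Y,\cR(vY)}-Lv\|_{M^2H^{-6}}\lesssim\e\|v\|_\cP$.
\end{lemma}

\begin{proof}
The adjoint of $\cR(vY)Y^*$ is $-fZ'S(-t)$, where
$$Z'(t)=-i\int_0^t\Lambda(t-s)fv(s)S(s)\,ds=\cR(fvS)+\cR\cV Z' .$$
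By Corollaries \ref{RNZ} and \ref{kinM} and by \eqref{Vmap}, a Neumann series gives $\|Z'\|_\cZ\lesssim\|v\|_\cP$. The same computation with $S$ in place of $\Lambda$ shows that $\cR(fvS)$ contributes exactly $Lv$. The difference is thus $-2\re\diag(f(\cR\cV Z')S(-t))$. We conclude by Corollary \ref{kinM}, since $\|\cV Z'\|_\cN\lesssim\e\|Z'\|_\cZ$.
\end{proof}

The next proof starts with the classical Penrose argument for the Lindhard function; compare \cite{LS}.

\begin{lemma}
The operator $1-w*L$ has a causal inverse, bounded on $L^2H^6$ and on $\cP$.
\end{lemma}

\begin{proof}
Fix a reservoir and drop its index. Let
$$G(y)=(2\pi)^{-3}\int_{\R^2}g(a+y^2+|\eta'|^2)\,d\eta',\qquad C(\zeta)=\int_\R\frac{G(y)}{\zeta-y}\,dy .$$
The function $G$ is even and Schwartz, with $G'<0$ on $(0,\infty)$. So $C$ is smooth in $\{\im\zeta\ge0\}$, with $C^{(k)}(\zeta)=O(\an\zeta^{-1-k})$.

Take the Laplace transform $\int_0^\infty e^{izt}\,dt$ and the Fourier transform in $x$. With $\kappa=|\xi|$ and $\zeta=z/2\kappa$, the operator $L$ becomes multiplication by
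$$\lambda=\int_\R\frac{G(y-\frac\kappa2)-G(y+\frac\kappa2)}{z-2\kappa y}\,dy=-\frac12\int_{-1/2}^{1/2}C'(\zeta+\theta\kappa)\,d\theta=\int_0^\infty\frac{\nu_\kappa(y)}{\zeta^2-y^2}\,dy .$$
Here $\nu_\kappa(y)=-y\int_{-1/2}^{1/2}G'(y+\theta\kappa)\,d\theta$ is positive for $y>0$ and $\kappa\ge0$.

The last formula shows that $\lambda<0$ if $\zeta^2\le0$, and that $\im\lambda\ne0$ otherwise, real $\zeta\neq0$ included. Hence $1-\hat w\lambda$ never vanishes. It is continuous in $(\zeta,\xi)\in\{\im\zeta\ge0\}\times\R^3$ and tends to $1$ at infinity, so it is bounded away from zero.

Therefore $M=\hat w\lambda/(1-\hat w\lambda)$ is bounded and analytic in $z$. By the Paley--Wiener theorem, $1+M$ defines a causal inverse on $L^2H^6$. On the real axis,
$$\int_\R|\partial_zM|\,dz\lesssim\|C''\|_{L^1(\R)}$$
uniformly in $\xi$. So the time kernel of $M$ has norm $O(1/t)$ on $H^6$, and Lemma \ref{transfer} applies.
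\end{proof}

\section{Quadratic terms and the initial datum}\label{sec:quad}

\begin{proof}[Proof of Proposition \ref{list} (3)]
By \eqref{Vmap}, $\|\cV Z\|_\cN\lesssim\e\|Z\|_\cZ$. Since $|B\Lambda|=|B|$ is $O(\e)$ in $L^{3,\infty}\cap L^4$, H\"older's inequality gives
$$\|vB\Lambda\|_{M^2(L^{6/5,2}\cap L^{4/3})}\lesssim\e\|v\|_\cP,\qquad\|\an{B\Lambda,Z}\|_{M^2L^2}\lesssim\e\|Z\|_\cZ .$$
The weight in the definition of $M^p$ is at least $1$, so H\"older's inequality in time holds in these spaces. Using $H^6\subset L^2\cap L^\infty$ and $Z\in M^4(L^3+L^4)$, we get
$$\|vZ\|_{M^{4/3}(L^{4/3}\cap L^{3/2})}\lesssim\|v\|_\cP\|Z\|_\cZ,\qquad\|\an{Z,Z}\|_{M^2(L^{3/2}+L^2)}\lesssim\|Z\|_\cZ^2 .$$
Finally, convolution with $w$ maps $L^{3/2}+L^2$ to $H^6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{list} (4)]
Recall that $Z_0=A-B_1-B_2$. Let $K$ be $A$ or $B_1$. Then $\|S(t)K\|_{L^4\cap L^7}\lesssim\e\an t^{-1/2}$, by \eqref{disp} and Sobolev embedding for $A$, and by Lemma \ref{local} for $B_1$. So $S(t)K$ is $O(\e)$ in $\cZ$. Moreover $K$ is $O(\e)$ in $L^{3/2,\infty}\cap L^2$. For a test potential $v$, we use \eqref{kin1} with $r=3$ if $t\ge1$, and \eqref{bern} with $r=2$ if $t\le1$:
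$$\Big|\int\bar v\cdot\an{Y,S(t)K}\,dx\Big|\le\int|S(-t)vY|\,|K|\,dx\lesssim\e\an t^{-1/2}\|v\|_{H^6}.$$
Hence $\an{Y,S(t)K}$ is $O(\e)$ in $M^2H^{-6}$.

The operator $B_2$ is only known to be in $L^{3,\infty}\cap L^\infty$, and we use its structure \eqref{uu}. Since $|S(t)uu'^*|\lesssim|S(t)u|$, Lemma \ref{waves} bounds $S(t)B_2$ in $\cZ$. Furthermore,
$$\an{Y,S(t)uu'^*}=\an{f\Lambda(t)u',S(t)u}.$$
The kernel of $\Lambda(t)u'$ is $1_{s>0}u'(s+t,x)$, so $|\Lambda(t)u'|\le|u'|$. As $f$ is convolution with a Schwartz function, $f\Lambda(t)u'$ is bounded in $L^{3,\infty}$ uniformly in $t$. Together with $S(t)u\in M^2L^{6,2}$, this shows that $\an{Y,S(t)B_2}$ is $O(\e)$ in $M^2L^2$.
\end{proof}

\section{Proof of the convergence in Theorem \ref{main}}\label{sec:proof}

Consider the maximal solution. We have
$$Z=(X-fS)+f(S-\Lambda)-B\Lambda,\qquad f(S-\Lambda)=-\cR(f\cV\Lambda).$$
The first two terms of $Z$ are continuous in $H^2$. So $Z$ is locally bounded in time with values in $L^4\cap L^\infty$, and $v$ is continuous in $H^6$. Consequently
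$$N(T)=\|1_{[0,T]}Z\|_\cZ+\|1_{[0,T]}v\|_\cP$$
is finite and continuous on $[0,T^*)$, with $N(0)=0$.

Insert \eqref{Zeq} into \eqref{veq}:
\begin{align*}
v-w*Lv=w*\Big(&2\re\an{Y,S(t)Z_0}+\big(2\re\an{Y,\cR(vY)}-Lv\big)\\
&+2\re\an{Y,\cR F}+Q\Big).
\end{align*}
All the operators involved are causal, so Proposition \ref{list} applies to the truncated functions. It gives $\|1_{[0,T]}v\|_\cP\lesssim\e+\e N+N^2$. Equation \eqref{Zeq} and Corollary \ref{RNZ} then give the same bound for $\|1_{[0,T]}Z\|_\cZ$. Thus
$$N(T)\le C\big(\e+\e N(T)+N(T)^2\big).$$
For small $\e$, continuity implies $N(T)\le2C\e$ for all $T<T^*$. In particular $\|V\|_{H^2}$ is integrable on $[0,T^*)$ if $T^*$ is finite. So $T^*=\infty$, and \eqref{rate} is the bound $\|v\|_\cP\lesssim\e$.

Let $\psi,\psi'\in C_c^\infty$ and $e(t)=\an{\psi,(\gamma(t)-\gamma_\infty)\psi'}$. We have $\gamma-\gamma_\infty=ZX^*+X_\infty Z^*$, and $X,X_\infty$ are bounded operators uniformly in time. Hence $|e(t)|\lesssim\|Z(t)\|_{L^{6,2}+L^4}$, and $\|e\|_{L^2(t,t+1)}\lesssim\an t^{-1/5}$. Equation \eqref{eq} gives $|e'(t)|\lesssim1+\|v(t)\|_{L^\infty}$, so $\|e'\|_{L^2(t,t+1)}\lesssim1$. The inequality
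$$|e(t)|^2\lesssim\|e\|_{L^2(t,t+1)}\|e\|_{H^1(t,t+1)}$$
yields $e(t)=O(t^{-1/10})$. Weak convergence follows by density, since $\gamma(t)$ is bounded. This proves part (2). \qed

\section{The steady current}\label{sec:current}

We finally prove part (3) of Theorem \ref{main}. Since $[\Pi_j,\cJ]$ is built from the $\chi_k$, part (2) gives
$$I_j(t)=-2\im(J\Gamma)_{jj}+O(t^{-1/10}),\qquad\Gamma_{kl}=\an{\chi_k,\gamma_\infty\chi_l}.$$
What remains is a linear computation, a special case of \cite{AJPP,Ne}. We include it to make the coefficients explicit.

Let $\mathsf F(E)$, $\mathsf D(E)$ and $\mathsf g(E)$ be the diagonal matrices with entries
$$\mathsf F_j=\an{\chi_j,(H_0-E-i0)^{-1}\chi_j},\qquad\mathsf D_j=\pi^{-1}\im\mathsf F_j,\qquad g_j(E).$$
The Born series of Lemma \ref{waves} shows that $\mathsf F$ is bounded, and differs by $O(\e)$ from its value for $h$, uniformly in $E$. Put $\mathsf K=(1+\mathsf FJ)^{-1}$ and $\mathsf t=J\mathsf K$. The resolvent identity gives $\an{\chi_k,(H-E-i0)^{-1}\chi_l}=(\mathsf K\mathsf F)_{kl}$. In the spectral representation of $H_0$ we then find
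$$\Omega^*\chi_k=\chi_k+i\int_0^\infty e^{-isH_0}\cJ e^{isH}\chi_k\,ds=\sum_l\overline{\mathsf K_{kl}}(H_0)\chi_l .$$
Hence $\Gamma=\int\mathsf K\mathsf D\mathsf g\mathsf K^*\,dE$. Using $\mathsf K^*=1-\mathsf t^*\mathsf F^*$ and $\mathsf t-\mathsf t^*=-2\pi i\,\mathsf t\mathsf D\mathsf t^*$, we obtain
$$-2\im(J\Gamma)_{jj}=2\pi\sum_k\int|\mathsf t_{jk}|^2\,\mathsf D_j\mathsf D_k\,(g_j-g_k)\,dE .$$
This is \eqref{LB}, with
\begin{equation}\label{trans}
\mathcal T_{jk}(E)=4\pi^2|\mathsf t_{jk}(E)|^2\,\mathsf D_j(E)\mathsf D_k(E).
\end{equation}
The proof of Theorem \ref{main} is complete. \qed

\medskip
For two reservoirs, $\mathsf t_{12}=J_{12}/\det(1+\mathsf FJ)$. Let $\mathsf D_j^0$ be the spectral density of $\chi_j$ for $h$. Then
$$\lim_{t\to\infty}I_1(t)=2\pi|J_{12}|^2\Big(\int\mathsf D_1^0\,\mathsf D_2^0\,(g_1-g_2)\,dE+O(\e)\Big).$$
Since $\hat\chi_j$ is analytic and non-zero, $\mathsf D_j^0>0$ almost everywhere on $(a_j,\infty)$. So if $\beta_1=\beta_2$, $\mu_1>\mu_2$, $J_{12}\ne0$ and $\e$ is small enough, the limiting current is strictly positive.

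\begin{thebibliography}{99}
\bibitem{AJPP} W. Aschbacher, V. Jak\v si\'c, Y. Pautrat, C.-A. Pillet, \emph{Transport properties of quasi-free fermions}, J. Math. Phys. 48 (2007).
\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.
\bibitem{BHS} A. Borie, S. Hadama, J. Sabin, \emph{Scattering for the positive density Hartree equation}, arXiv:2504.19552.
\bibitem{CHP} T. Chen, Y. Hong, N. Pavlovi\'c, \emph{On the scattering problem for infinitely many fermions in dimensions $d\ge3$ at positive temperature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
\bibitem{CdS} C. Collot, A.-S. de Suzzoni, \emph{Stability of equilibria for a Hartree equation for random fields}, J. Math. Pures Appl. 137 (2020); arXiv:1811.03150.
\bibitem{CdS2} C. Collot, A.-S. de Suzzoni, \emph{Stability of steady states for Hartree and Schr\"odinger equations for infinitely many particles}, Ann. H. Lebesgue 5 (2022).
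\bibitem{CM} H. D. Cornean, G. Marcelli, \emph{On the self-consistent Landauer--B\"uttiker formalism}, arXiv:2309.01564.
\bibitem{CMP} H. D. Cornean, V. Moldoveanu, C.-A. Pillet, \emph{On the steady state correlation functions of open interacting systems}, Comm. Math. Phys. 331 (2014).
\bibitem{FMU} J. Fr\"ohlich, M. Merkli, D. Ueltschi, \emph{Dissipative transport: thermal contacts and tunnelling junctions}, Ann. Henri Poincar\'e 4 (2003).
\bibitem{Ha} S. Hadama, \emph{Asymptotic stability of a wide class of steady states for the Hartree equation for random fields}, arXiv:2303.02907.
\bibitem{JOP} V. Jak\v si\'c, Y. Ogata, C.-A. Pillet, \emph{The Green--Kubo formula for locally interacting fermionic open systems}, Ann. Henri Poincar\'e 8 (2007).
\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{LS} M. Lewin, J. Sabin, \emph{The Hartree equation for infinitely many particles. II. Dispersion and scattering in 2D}, Anal. PDE 7 (2014).
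\bibitem{MBG} H. Mera, P. Bokes, R. W. Godby, \emph{Asymptotic self-consistency in quantum transport calculations}, arXiv:cond-mat/0501667.
\bibitem{Ne} G. Nenciu, \emph{Independent electrons model for open quantum systems: Landauer--B\"uttiker formula and strict positivity of the entropy production}, J. Math. Phys. 48 (2007).
\bibitem{NY} T. T. Nguyen, C. You, \emph{Asymptotic stability of Hartree--Fock homogenous equilibria in $\R^d$}, arXiv:2604.18952.
\bibitem{Ni} F. Nier, \emph{The dynamics of some quantum open systems with short-range nonlinearities}, Nonlinearity 11 (1998).
\bibitem{O} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963).
\bibitem{SA} G. Stefanucci, C.-O. Almbladh, \emph{Time-dependent partition-free approach in resonant tunneling systems}, Phys. Rev. B 69 (2004).
\end{thebibliography}

\end{document}
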